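\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rbar}{\bar\R}
\newcommand{\Cbar}{\bar\C}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Fell}{\mathfrak F}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\dimM}{\overline{\dim}_{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\intro}[1]{\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\theenumi}{\Roman{enumi}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{proviso}{Proviso}
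\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title[Expansions of the complex numbers]{Expansions of the complex numbers which do not define the natural numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In an expansion of the real field which does not define $\N$, Hausdorff and topological dimension agree on closed definable sets. We remove the ordering from this theorem: it holds for compact sets in every expansion of the complex field. The main step is that every bounded Borel set of positive Hausdorff dimension defines $\R$ over the complex field. We also show that the theorem fails for unbounded closed subsets of $\C^2$.
\end{abstract}

\maketitle

\section{Introduction}

One aim of Miller's tameness programme \cite{Mil05} is to show that well-behaved structures define no fractals. Over the real field $\Rbar$ this holds under a very weak assumption. Building on Hieronymi's dichotomy \cite{Hie10}, Fornasiero \cite[Theorem~1.10]{For11} proved the following: if an expansion of $\Rbar$ does not define $\N$, then the Hausdorff dimension $\dimH$ of a projection of a closed definable set equals its dimension in the sense below. Throughout, definitions may use parameters, and $\C^n$ is identified with $\R^{2n}$.

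\begin{definition}
The \intro{dimension} $\dim(X)$ of a nonempty set $X\subseteq\R^m$ is the largest $e$ such that the projection of $X$ on some $e$-dimensional coordinate space is not meager.
\end{definition}

For $\sigma$-compact sets, ``is not meager'' can be replaced by ``has interior'', which is the definition used in \cite{For11}.

Fornasiero's theorem has been improved in three ways. Hausdorff dimension was replaced by Minkowski and Assouad dimension \cite{FHM13,HM20}. The field was replaced by the ordered real vector space \cite{FHW17}. Most recently, Hieronymi and Walsberg reached every set in the \intro{open core}, the reduct generated by the closed definable sets.

\begin{fact}[{\cite[Theorem~C]{HW26}}]\label{fact:HW}
Let $X$ be a nonempty set definable in the open core of an expansion of $\Rbar$ which does not define $\N$. Then the topological dimension of $X$, the Assouad dimension of $X$, and the largest $e$ such that a coordinate projection of $X$ to $\R^e$ has interior, are all equal.
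\end{fact}

For projections of closed sets this is \cite[Theorem~A]{HM20}. All these results assume the ordering, and use it constantly: to take closures and suprema, and to list the gaps of a closed set. In this article we drop it. Since the ordering is definable in $\Rbar$, the natural setting is the complex field $\Cbar:=\pair{\C,+,\cdot}$, which defines neither $\R$ nor the Euclidean topology. From now on $\Cc$ is an arbitrary expansion of $\Cbar$.

\begin{definition}
The \intro{compact core} of $\Cc$ is the expansion of $\Cbar$ by all compact sets definable in $\Cc$, of all arities.
\end{definition}

Every closed definable set $X\subsetneq\C$ is definable in the compact core: if $a\notin X$, then $\{1/(z-a):z\in X\}\cup\{0\}$ is compact.

\begin{theorem}\label{thm:dim}
Assume that $\Cc$ does not define $\N$. Let $X\subseteq\C^n$ be nonempty and definable in the compact core of $\Cc$. Then
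\[
\dimH(X)=\dim(X).
\]
If $X$ is bounded, or is a closed subset of $\C$, then this number is also the topological dimension of $X$.
\end{theorem}

An expansion of $\Rbar$ is the same thing as an expansion of $\Cbar$ which defines $\R$. In that case the compact core and the open core coincide, because $\R^m$ is semialgebraically homeomorphic to a bounded set. So the real theorem is the special case of Theorem~\ref{thm:dim} in which $\R$ is assumed to be definable. We use that special case in the proof. What removes the assumption is the following result.

\begin{theorem}\label{thm:R}
The following are equivalent:
\begin{enumerate}
\item $\Cc$ defines $\R$;
\item $\Cc$ defines a subset of $\C$ which has interior and is not dense;
\item $\Cc$ defines a bounded Borel set $X\subseteq\C^n$, for some $n$, with $\dimH(X)>0$.
\end{enumerate}
\end{theorem}

Marker \cite{Mar90} proved that every semialgebraic set which is not constructible defines $\R$ over $\Cbar$. Peterzil and Starchenko \cite{PS01} extended this to sets definable in o-minimal structures. In Theorem~\ref{thm:R} the set need not have any regularity: its boundary may be nowhere differentiable, or have positive area. The condition on the dimension is sharp.

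\begin{corollary}\label{cor:one-set}
Let $X\subseteq\C^n$ be a nonempty bounded Borel set.
\begin{enumerate}
\item $\pair{\Cbar,X}$ defines $\R$ iff $\dimH(X^k)>0$ for some $k$.
\item If $X$ is compact and $\dimH(X)$ exceeds the topological dimension of $X$, then $\pair{\Cbar,X}$ defines every projective set.
\end{enumerate}
\end{corollary}

For instance, the von Koch curve generates the whole projective hierarchy over $\Cbar$. Part (I) is an analogue of \cite[Theorem~B]{FHW17}.

One would like to have Theorem~\ref{thm:dim} for all closed definable sets, as in the real case. This is false, already in two variables.

\begin{theorem}\label{thm:closed}
There is a closed set $E\subseteq\C^2$ with $\dimH(E)=1/2$ such that $\pair{\Cbar,E}$ defines neither $\R$ nor $\N$.
\end{theorem}

Nor can Hausdorff dimension be replaced by Minkowski or Assouad dimension (Remark~\ref{rem:Mink}).

To prove Theorem~\ref{thm:R} we magnify a definable set near its boundary. If some limit of magnifications is carried into itself by a translation, it yields $\R$ (\S\ref{sec:periodic}). If not, small pieces of the boundary can be recognized by their shape, and can be used to code finite sets (\S\ref{sec:coding}). Limits of magnifications are in the spirit of Furstenberg's microsets \cite{Fur08}. Extracting $\N$ from a limit goes back to Miller \cite{Mil06}, and coding by a point in a nested sequence of intervals to Hieronymi and Tychonievich \cite{HT14}.

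\section{Preliminaries}

\begin{notation}
$B(z,r)$ is the closed disc with center $z$ and radius $r$, and $B_r:=B(0,r)$. We write $G$ for the group of maps $g(z)=\lambda_g z+p$ with $\lambda_g\neq0$, and put $|g|:=|\lambda_g|$. An \intro{$\eta$-chain} is a finite sequence of points with consecutive distances at most $\eta$. A continuum is a compact connected set with more than one point. The upper Minkowski dimension is denoted by $\dimM$.
\end{notation}

We use freely that $\dimH(A\times B)\le\dimH(A)+\dimM(B)$ for bounded $B$ \cite[Chapter~8]{Mat95}.

\begin{fact}[Edgar--Miller \cite{EM03}]\label{fact:EM}
If $X\subseteq\C^n$ is Borel and $\dimH(X)>0$, then there are $k$ and a $\C$-linear map $\varphi:\C^{nk}\to\C$ such that $\varphi(X^k)$ has interior.
\end{fact}

\begin{proof}
We recall the argument. By Frostman's lemma, some power of $X$ has a compact subset $Y$ carrying a probability measure $\mu$ with $\iint|y-y'|^{-2}\,d\mu\,d\mu<\infty$. For $w\neq0$, the vectors $a$ of the unit ball with $|a\cdot w|\le r$ form a set of measure $O(r^2/|w|^2)$. As in \cite[Theorem~9.7]{Mat95}, it follows that for almost all $a$ the image of $\mu$ under $y\mapsto a\cdot y$ is absolutely continuous. Then $a\cdot Y$ has positive area, and $a\cdot Y-a\cdot Y$ has interior by Steinhaus' theorem.
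\end{proof}

Let $\Fell$ be the space of closed subsets of $\C$, with Kuratowski convergence. Thus $X_j\to T$ means that every point of $T$ is a limit of points $x_j\in X_j$, and that every accumulation point of such a sequence is in $T$. The space $\Fell$ is compact and metrizable, and $G$ acts on it continuously.

\begin{definition}
A \intro{limit set} is a limit in $\Fell$ of closures of members of a single definable family of subsets of $\C$. A closed set $T$ is \intro{periodic} if $\emptyset\neq T\neq\C$ and $T+v\subseteq T$ for some $v\neq0$.
\end{definition}

Any definable family can be enlarged to a $G$-invariant one. The limit sets of a $G$-invariant family form a closed $G$-invariant subset of $\Fell$.

\begin{proviso}
Until the end of \S\ref{sec:coding}, we assume that $\Cc$ defines a bounded subset of $\C$ with interior.
\end{proviso}

After an affine change, we get a definable set $U$ and a real $\kappa\ge1$ with
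\[
B_1\subseteq U\subseteq B_\kappa .
\]
The sets $z+\eps U$, for $\eps\in\C^\times$, form a basis of neighbourhoods of $z$. Hence closure and interior are definable, uniformly in families, and we may take $U$ compact. For $\eps\in\C^\times$, put
\[
X\approx_\eps Y\quad\text{iff}\quad X\cap\eps^{-1}U\subseteq Y+\eps U\ \text{ and }\ Y\cap\eps^{-1}U\subseteq X+\eps U .
\]
This relation is definable on definable families.

\begin{lemma}\label{lem:approx}
Let $\Uc$ be a neighbourhood of $T\in\Fell$. There are $\eps>0$ and an open neighbourhood $\Uc'$ of $T$ such that, for all $Y\in\Uc'$,
\[
\Uc'\subseteq\{X\in\Fell:X\approx_\eps Y\}\subseteq\Uc .
\]
\end{lemma}

\begin{proof}
If $\eps_j\to0$, $Y_j\to T$ and $X_j\approx_{\eps_j}Y_j$, then $X_j\to T$. This gives $\eps$ and $\Uc'$ satisfying the second inclusion. If $X_j\to T$ and $Y_j\to T$, then $X_j\approx_\eps Y_j$ for large $j$, because $\eps^{-1}U$ is compact. So the first inclusion holds after shrinking $\Uc'$.
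\end{proof}

\section{Periodic limit sets}\label{sec:periodic}

A limit set need not be definable, but the intersection of all limit sets with a given translation property is.

\begin{lemma}\label{lem:periodic}
If there is a periodic limit set, then $\R$ is definable.
\end{lemma}

\begin{proof}
We may assume that the periodic set $T$ is a limit set of a $G$-invariant definable family of closed sets, that $0\in T$, and that $T+1\subseteq T$. Let $S$ be the intersection of all limit sets $T'$ of this family with $0\in T'$ and $T'+1\subseteq T'$.

We claim that $z\notin S$ iff there is $\delta\neq0$ such that, for every $\eps\neq0$, some member $X$ of the family satisfies
\[
X\cap(z+\delta U)=\emptyset,\qquad X\cap\eps U\neq\emptyset,\qquad (X\cap\eps^{-1}U)+1\subseteq X+\eps U .
\]
Suppose that $z\notin T'$ for some $T'$ as above, and let $X_j\to T'$. Choose $\delta$ such that $z+\delta U$ misses $T'$. Since $U$ is compact, for each $\eps$ the set $X_j$ satisfies the three conditions when $j$ is large. Conversely, choose such an $X_j$ for $\eps=1/j$, and pass to a convergent subsequence. Its limit $T'$ contains $0$, omits $z$, and satisfies $T'+1\subseteq T'$. The claim follows, and $S$ is definable.

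The set $S$ is closed, $0\in S\subseteq T$, and $S+1\subseteq S$. Put
\[
M:=\{t:S+t\subseteq S\},\qquad P:=\{\lambda:\lambda M\subseteq M\}.
\]
Then $M$ is a closed additive semigroup with $\N\subseteq M\subseteq S$. Hence $P$ is a closed definable semiring with $\N\subseteq P\subseteq M$. In particular $P\neq\C$.

If $P\subseteq\R$, then $\R$ is the closure of $\{(a-b)/c:a,b,c\in P,\ c\neq0\}$, and we are done.

Otherwise fix $\lambda\in P\setminus\R$. The powers of $\lambda$ lie in no closed half-plane bounded by a line through $0$, so they generate $\C$ as a convex cone. Given $p\in P$, write $-p=\sum_j r_j\lambda^j$, a finite sum with $r_j\ge0$. By Dirichlet's theorem, there are integers $n\ge1$ and $n_j\ge0$ with all $|nr_j-n_j|$ as small as we like. Then $(n-1)p+\sum_jn_j\lambda^j\in P$ is as close as we like to $-p$. Thus $P$ is a ring.

For $p\in P$ we have $p(\Z+\Z\lambda)\subseteq P$. Since $P$ is closed and different from $\C$, it has no arbitrarily small nonzero elements. So $P$ is a lattice, and its fraction field is a definable quadratic number field. By J.~Robinson's theorem \cite{Rob59}, $\Z$ is definable in every number field. Therefore $\Q$ is definable, and so is its closure $\R$.
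\end{proof}

\section{Coding finite sets}\label{sec:coding}

We now show that a periodic limit set always exists. Let $K$ be the closure of the interior of $U$, and let $\Gamma$ be the boundary of $K$. Then $\Gamma$ is definable, compact, nonempty and nowhere dense. For $g\in G$, we call $g^{-1}\Gamma$ a \intro{view} of $\Gamma$.

For an open set $\Uc\subseteq\Fell$, let $\Lambda(\Uc)$ be the set of $x\in\Gamma$ for which there are $g_j\in G$ with
\[
g_j^{-1}\Gamma\in\Uc,\qquad |g_j|\to0,\qquad g_j(0)\to x .
\]
This set is closed, and $\Lambda$ commutes with finite unions.

\begin{definition}
A set $T\in\Fell$ is \intro{recurrent} if $\Lambda(\Uc)$ has nonempty interior in $\Gamma$ for every open neighbourhood $\Uc$ of $T$.
\end{definition}

A recurrent set is a limit of views, hence a limit set. The image of a recurrent set under an element of $G$ is recurrent.

\begin{lemma}\label{lem:recurrent}
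There is a recurrent $T$ such that $\dist(0,T)=1$ and, for every $R$, the set $T$ contains a $3$-chain from a point of $B_1$ to a point of modulus at least $R$.
\end{lemma}

\begin{proof}
Let $\Gc$ be the collection of all $T\in\Fell$ with the last two properties. A shortest chain of the required kind lies in $B_{R+3}$, and its nonconsecutive points are more than $3$ apart. So its length is bounded in terms of $R$, and such chains pass to limits. Hence $\Gc$ is compact.

We claim that $\Lambda(\Uc)=\Gamma$ for every open $\Uc\supseteq\Gc$. Let $\Delta$ be an open disc centered on $\Gamma$. It meets both the interior and the complement of $K$, so $\Gamma\cap\Delta$ separates $\Delta$. A zero-dimensional set cannot separate a disc, so the locally compact set $\Gamma\cap\Delta$ contains a continuum $\Gamma_0$ (see \cite[\S\S1.4 and 1.8]{Eng78}).

Fix $y\in\Delta\setminus\Gamma$, and let $0<r<\dist(y,\Gamma)$. Follow a segment from a point of $\Gamma_0$ to $y$, and let $p_r\in\Delta$ be its first point at distance $r$ from $\Gamma$. The part of the segment before $p_r$, together with $p_r$ and $\Gamma_0$, is a connected subset of $\Gamma+B_r$. It contains an $r$-chain from $p_r$ to a point at distance at least $\diam(\Gamma_0)/2$ from $p_r$. Replacing each point of this chain by a nearest point of $\Gamma$ gives a $3r$-chain in $\Gamma$. Put $g_r(z):=p_r+rz$. As $r\to0$, every accumulation point of the views $g_r^{-1}\Gamma$ is in $\Gc$. So $g_r^{-1}\Gamma\in\Uc$ for small $r$, and the claim follows.

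If no member of $\Gc$ were recurrent, we could cover $\Gc$ by finitely many open sets $\Uc_i$ with $\Lambda(\Uc_i)$ nowhere dense in $\Gamma$. This contradicts the claim.
\end{proof}

Put $\rho:=3\kappa$, so that $B_3\subseteq3U\subseteq B_\rho$.

\begin{lemma}\label{lem:rigid}
Assume that no limit set is periodic, and let $0<\eta<1/2$. Then there is a recurrent $T$ such that:
\begin{enumerate}
\item $T\cap B_2$ contains an $\eta$-chain from $0$ to a point of modulus at least $1$;
\item if $h\in G$ satisfies $hT=T$ and $h(B_\rho)\cap B_\rho\neq\emptyset$, then $h$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_0$ be given by Lemma~\ref{lem:recurrent}, and let $H$ be its stabilizer in $G$. Since $T_0$ is not periodic, $H$ contains no nontrivial translation. Commutators in $G$ are translations, so $H$ is abelian, and its elements have a common fixed point $q$.

We show that there is $\sigma>0$ with $|\lambda_h-1|\ge\sigma$ for every nontrivial $h\in H$. Otherwise there are nontrivial $h_j\in H$ with $\lambda_j:=\lambda_{h_j}\to1$. The connected set $\C\setminus\{q\}$ meets both $T_0$ and its complement, so it contains a boundary point of $T_0$. Take $y\notin T_0$ very close to that point, and let $p$ be a point of $T_0$ nearest to $y$. Then $p\neq q$, and $p$ lies on the boundary of an open disc disjoint from $T_0$. Put
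\[
T_j:=\frac{T_0-p}{(\lambda_j-1)(p-q)} .
\]
This set contains $0$ and is invariant under $w\mapsto\lambda_jw+1$. So a limit $T'$ of a subsequence contains $0$ and satisfies $T'+1\subseteq T'$. It also omits an open half-plane. Thus $T'$ is a periodic limit set, a contradiction.

Hence $|h(z)-z|\ge\sigma|z-q|$ for all $z$ and all nontrivial $h\in H$. The $3$-chains in $T_0$ reach arbitrarily far. So there are points $t\in T_0$, arbitrarily far from $q$, at which a $3$-chain in $T_0$ starts and reaches distance $3/\eta$ from $t$. Put $f(z):=t+3z/\eta$. If $t$ is far enough from $q$, then every nontrivial $h\in H$ moves the disc $f(B_\rho)$ off itself. Take $T:=f^{-1}T_0$, and stop the chain when it first reaches modulus $1$.
\end{proof}

The next lemma is the heart of the proof. We mark the places where $\Gamma$ looks like $T$, and record the position of a point $c$ relative to each nearby mark. By choosing $c$ suitably, we prescribe all these positions.

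\begin{lemma}\label{lem:coding}
Assume that no limit set is periodic. Then there are a continuum $Z\subseteq\C$ and a definable family such that every nonempty finite subset of $Z$ is a limit, in the Hausdorff metric, of members of the family.
\end{lemma}

\begin{proof}
For $g_0\in G$ and $\eps,\delta\in\C^\times$, put
\[
O(g_0,\eps,\delta):=\{g\in G:\lambda_g\in\delta U\ \text{ and }\ g^{-1}\Gamma\approx_\eps g_0^{-1}\Gamma\}.
\]
Our family consists of the sets
\[
X(c,g_0,\eps,\delta):=3U\cap\{g^{-1}(c):g\in O(g_0,\eps,\delta)\},\qquad c\in\C .
\]
Fix $0<\eta<1/2$. Let $T$ be as in Lemma~\ref{lem:rigid}, and let $Z_\eta\subseteq B_2$ be the set of points of the chain given there. We will prove:
\begin{itemize}
\item[$(*)$] every nonempty $A\subseteq Z_\eta$ is within Hausdorff distance $3\eta$ of a member of the family.
\end{itemize}
This suffices. Along some sequence $\eta\to0$, the sets $Z_\eta$ converge in the Hausdorff metric. Their limit $Z$ is a continuum, and each nonempty finite subset of $Z$ is a limit of subsets of the $Z_\eta$.

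\smallskip\noindent\emph{Choice of the marks.}
Put $\theta:=\eta/(10\rho)$. The set
\[
\mathcal K:=\{h\in G:\theta\le|h|\le1/\theta,\ h(B_\rho)\cap B_\rho\neq\emptyset\}
\]
is compact, and its only element which stabilizes $T$ is the identity. So $T$ has a neighbourhood $\Uc$ such that:
\begin{itemize}
\item[(a)] if $Y\in\Uc$, $h\in\mathcal K$ and $h^{-1}Y\in\Uc$, then $|h^{-1}(z)-z|\le\eta$ for all $z\in B_3$;
\item[(b)] every $Y\in\Uc$ has a point within $\eta$ of each point of $Z_\eta$.
\end{itemize}
Take $\eps$ and $\Uc'$ from Lemma~\ref{lem:approx}. By recurrence, there are $g_0$ with $g_0^{-1}\Gamma\in\Uc'$ and a disc $D_0=B(c_0,r_0)$ with $c_0\in\Gamma$ and $\Gamma\cap D_0\subseteq\Lambda(\Uc')$. Put $\delta:=r_0/(10\rho\kappa)$, and call the elements of $O(g_0,\eps,\delta)$ \emph{marks}. Every mark $g$ satisfies $g^{-1}\Gamma\in\Uc$. Every $g$ with $g^{-1}\Gamma\in\Uc'$ and $|g|\le\delta$ is a mark.

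The \emph{window} of a mark $g$ is the disc $W_g:=g(B_\rho)$. We call $g$ \emph{small} for a disc $D$ of radius $r$ if $\rho|g|\le r/10$. Fix a nonempty $A\subseteq Z_\eta$. A closed disc $D\subseteq D_0$ centered on $\Gamma$ is \emph{good} if
\[
g^{-1}(D)\subseteq A+B_{3\eta}
\]
for every mark $g$ which is not small for $D$ and whose window meets $D$. All marks are small for $D_0$, so $D_0$ is good.

\begin{claim}
Let $D=B(c,r)$ be good, and let $z\in A$. Then there are a good disc $D'\subseteq D$ of radius at most $r/2$ and a mark $g$ with $g^{-1}(D')\subseteq B(z,2\eta)$.
\end{claim}

Since $c\in\Lambda(\Uc')$, there is a mark $g$ with $W_g\subseteq B(c,r/10)$; it is small for $D$. Suppose that some mark $g'$, small for $D$, satisfies $W_{g'}\cap W_g\neq\emptyset$ and $|g'|\ge|g|/\theta$. Then replace $g$ by $g'$, and repeat as long as possible. The radii of the windows at least double at each step, and never exceed $r/10$. So the process stops, and the diameters of the windows add up to at most $2r/5$. The final mark $g$ therefore has $W_g\subseteq D$.

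By (b), there is $c'\in\Gamma$ with $|g^{-1}(c')-z|\le\eta$. Put $D':=B(c',\eta|g|)$. Then $g^{-1}(D')\subseteq B(z,2\eta)\subseteq B_3$, so $D'\subseteq W_g\subseteq D$. The radius of $D'$ is less than $r/2$.

To see that $D'$ is good, let $g'$ be a mark which is not small for $D'$ and whose window meets $D'$. Thus $|g'|>\theta|g|$. If $g'$ is not small for $D$, then $g'^{-1}(D')\subseteq A+B_{3\eta}$ because $D$ is good. If $g'$ is small for $D$, then $|g'|<|g|/\theta$ because the process stopped at $g$. In this case $h:=g^{-1}g'$ is in $\mathcal K$. By (a), applied to $Y=g^{-1}\Gamma$,
\[
g'^{-1}(D')=h^{-1}\bigl(g^{-1}(D')\bigr)\subseteq B(z,3\eta).
\]
This proves the claim.

\smallskip
Apply the claim infinitely many times, starting from $D_0$ and using each $z\in A$ at least once. We obtain nested good discs $D_j$ which shrink to a point $c$. Let $X:=X(c,g_0,\eps,\delta)$. By construction, each $z\in A$ is within $2\eta$ of a point of $X$. Conversely, let $g$ be a mark with $g^{-1}(c)\in3U$. Then $c\in W_g$, and $g$ is not small for $D_j$ when $j$ is large. Hence $g^{-1}(c)\in A+B_{3\eta}$. This proves $(*)$.
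\end{proof}

\begin{lemma}\label{lem:exists}
There is a periodic limit set.
\end{lemma}

\begin{proof}
Assume not, and take $Z$ and the family from Lemma~\ref{lem:coding}. Since $\dimH(Z)\ge1$, Fact~\ref{fact:EM} gives a linear map $\varphi:\C^k\to\C$ such that $\varphi(Z^k)$ has interior. The definable set $C:=2U\setminus(2\kappa)^{-1}U$ satisfies
\[
\{w:1/2<|w|\le2\}\subseteq C\subseteq\{w:(2\kappa)^{-1}<|w|\le2\kappa\}.
\]
Let $X_1,\dots,X_k,Y_1,\dots,Y_k$ be members of the family, and let $\delta\neq0$. Let $\Sigma$ be the set of all $\varphi(x)$, for $x\in\prod_iX_i$, such that
\begin{equation}\label{eq:pair}
\exists y\in\textstyle\prod_iY_i\ \ \exists s\in\delta U\setminus\{0\}\ \ \forall i\quad (x_i-y_i)/s\in C .
\end{equation}
The sets $\Sigma$ form a single definable family.

Fix $n$. Choose $a_0,\dots,a_n\in Z^k$ such that $\varphi(a_0),\dots,\varphi(a_n)$ is a nonconstant arithmetic progression, and write $a_j=(a_{j1},\dots,a_{jk})$. Choose a positive $\delta<\diam(Z)/2$ such that distinct numbers among the $a_{ji}$ are more than $4\kappa^2\delta$ apart. Put $\delta_j:=\delta(8\kappa^2)^{-j}$. Since $Z$ is connected, there are $b_{ji}\in Z$ with $|b_{ji}-a_{ji}|=\delta_j$. Given $0<\tau<\delta_n/20$, choose $X_i$ and $Y_i$ within Hausdorff distance $\tau$ of $\{a_{0i},\dots,a_{ni}\}$ and $\{b_{0i},\dots,b_{ni}\}$ respectively.

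Taking $s=\delta_j$ in \eqref{eq:pair} shows that $\Sigma$ has a point within $O(\tau)$ of each $\varphi(a_j)$. Conversely, let $x,y,s$ satisfy \eqref{eq:pair}. Each $y_i$ is within $\tau$ of some $b_{j(i)i}$. Since $|x_i-y_i|\le2\kappa^2\delta$, the choice of $\delta$ forces $x_i$ to be within $\tau$ of $a_{j(i)i}$. So $|x_i-y_i|$ lies between $0.9\,\delta_{j(i)}$ and $1.1\,\delta_{j(i)}$. By \eqref{eq:pair}, these $k$ numbers have ratios at most $4\kappa^2$. Hence $j(i)$ does not depend on $i$, and $\varphi(x)$ is within $O(\tau)$ of some $\varphi(a_j)$.

Letting $\tau\to0$, we see that the progression is a limit set of the family of the sets $\Sigma$. So the $G$-invariant enlargement of this family has the limit set $\{0,1,\dots,n\}$ for every $n$. It therefore has the limit set $\N$, which is periodic. This is a contradiction.
\end{proof}

\section{Dimension}

We no longer assume the Proviso.

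\begin{proof}[Proof of Theorem~\ref{thm:R}]
(I) implies (III), since $[0,1]$ is definable from $\R$. If (III) holds, Fact~\ref{fact:EM} gives a bounded definable subset of $\C$ with interior, so (II) holds. Finally, let $X$ be as in (II), and let $a$ be outside its closure. Then $\{1/(z-a):z\in X\}$ is bounded and has interior. Thus the Proviso holds, and (I) follows from Lemmas~\ref{lem:exists} and~\ref{lem:periodic}.
\end{proof}

At the other extreme, small sets leave the field with many automorphisms.

\begin{lemma}\label{lem:small}
Let $F\subseteq\C$ satisfy $\dimH(F^k)=0$ for all $k$, and let $L$ be the algebraic closure of $\Q(F)$. Let $X\subseteq\C^n$ be nonempty and invariant under $\operatorname{Aut}(\C/L)$. Put $d:=\max_{x\in X}\trdeg(x/L)$. Then $\dimH(X)=2d$, and $d=0$ if $X$ is bounded. If $F$ is compact, then also $\dim(X)=2d$.
\end{lemma}

\begin{proof}
For $e\le n$, let $A^n_e$ be the set of $x\in\C^n$ with $\trdeg(x/L)\le e$. Such an $x$ is algebraic over $\Q(a,u)$, for some $k$, some $a\in F^k$ and some $e$-tuple $u$ of its own coordinates. So each $x_i$ is a simple root of $P_i(a,u,\cdot)$, for some polynomial $P_i$ over $\Z$. By the implicit function theorem, $A^n_e$ is covered by countably many Lipschitz images of sets $(F^k\times\C^e)\cap B$, with $B$ a closed ball. Each of these images has Hausdorff dimension at most $2e$, and is compact if $F$ is.

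Since $X\subseteq A^n_d$, we get $\dimH(X)\le2d$. If $F$ is compact, every projection of $X$ to a space of real dimension greater than $2d$ is meager, so $\dim(X)\le2d$.

Now let $d\ge1$, and choose $d$ coordinates which are algebraically independent over $L$ at some point of $X$. Any two $d$-tuples independent over $L$ are conjugate under $\operatorname{Aut}(\C/L)$. So the projection of $X$ on these coordinates contains $\C^d\setminus A^d_{d-1}$. This set has full measure, and it is comeager if $F$ is compact. The remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
We may replace $\Cc$ by its compact core. The case of a closed set $X\subsetneq\C$ reduces to the bounded case by an inversion, which preserves Hausdorff and topological dimension. Recall that topological dimension is at most $\dimH$, which is at most Assouad dimension.

Assume first that every nonempty compact definable set has Hausdorff dimension $0$. The definition of $X$ involves finitely many compact sets and parameters. Let $F$ consist of $0$, these parameters, and all coordinates of the points of these sets. Each $F^k$ is compact and definable, so Lemma~\ref{lem:small} applies. It gives $\dimH(X)=\dim(X)$, and shows that all the dimensions vanish if $X$ is bounded.

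Otherwise $\Cc$ defines $\R$, by Theorem~\ref{thm:R}. So $\Cc$ amounts to an expansion of $\Rbar$ by compact sets which does not define $\N$, and Fact~\ref{fact:HW} applies to every definable set. A definable subset of $\R^e$ without interior then has Assouad dimension less than $e$, so it is nowhere dense. Hence a projection of $X$ is nonmeager iff it has interior, and Fact~\ref{fact:HW} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one-set}]
(I) If $\dimH(X^k)>0$, apply Theorem~\ref{thm:R}. Suppose that all powers of $X$ have dimension $0$. Let $F$ consist of the coordinates of the points of $X$ and of finitely many parameters. Then all powers of $F$ have dimension $0$. By Lemma~\ref{lem:small}, every nonempty definable set has even Hausdorff dimension, so $\R$ is not definable.

(II) The structure defines $\R$ by (I), and $\N$ by Theorem~\ref{thm:dim}. So it defines all projective sets \cite[37.6]{Kec95}.
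\end{proof}

\section{Pathologies}

We show that two features of the real case are lost together with the ordering.

\begin{remark}\label{rem:Mink}
For each $j\ge1$, choose a finite $2^{-j}$-dense subset of $B_{1/j}$, so that all the chosen points together are algebraically independent. Adding $0$ gives a countable compact set $X$ whose upper Minkowski and Assouad dimensions are $2$. The field $\Cbar$ with a predicate for a countable algebraically independent set is stable \cite{BB00,CZ01}. So $\pair{\Cbar,X}$ does not define $\N$.
\end{remark}

The rest of this section proves Theorem~\ref{thm:closed}. The model theory is Hrushovski's predimension method \cite{Hru93}, as applied to fields in \cite{Poi99,CHKP02}. Structures of this kind were realized on $\C$ by entire functions in \cite{Wil05,Koi03}, and by spirals, assuming Schanuel's conjecture, in \cite{Zil04}. We use a random fractal instead. Dimension thresholds for patterns in random fractals are studied in \cite{SS20}.

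Write points of $(\C^2)^m$ as $x=(x_1,\dots,x_m)$ with $x_i\in\C^2$. For $I\subseteq\{1,\dots,m\}$, let $\Pi_I(x):=(x_i)_{i\in I}$. Dimensions of algebraic varieties are complex dimensions.

\begin{definition}
An irreducible variety $V\subseteq(\C^2)^m$ is \intro{admissible} if it has dimension $7m/4$ and each $\Pi_I(V)$ has dimension at least $7|I|/4$.
\end{definition}

\begin{fact}[Rado \cite{Rad42}]\label{fact:Rado}
Let $A_1,\dots,A_m$ be finite subsets of a vector space. Suppose that $\bigcup_{i\in I}A_i$ spans a space of dimension at least $|I|$, for every $I$. Then there are linearly independent $a_1\in A_1,\dots,a_m\in A_m$.
\end{fact}

\begin{lemma}\label{lem:E}
There is a closed set $E\subseteq\C^2$ such that:
\begin{enumerate}
\item $E$ is a countable union of compact sets with $\dimM\le1/2$;
\item the coordinates of any $k$ distinct points of $E$ have transcendence degree at least $7k/4$ over $\Q$;
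\item $V\cap E^m$ is Zariski dense in $V$, for every admissible $V\subseteq(\C^2)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the sup norm in real coordinates. Put $r_j:=2^{-j^2}$. A \emph{type} is a pair $(v,p)$, where $v$ is one of the four standard basis vectors of $\C^2=\R^4$ and $p\in\{0,1\}$.

We build a forest whose nodes have a level $j\ge10$, a type, and a position in $\R^4$. For each $j$, each type, and each $z\in r_j\Z^4$ with $\log j\le|z|\le j$, there is a root of level $j$ with that type and position $z$. A node of level $j$, type $(v,p)$ and position $z$ has children of level $j+1$, of the same type, at the positions
\[
z+nr_{j+1}v+\xi .
\]
Here $n$ runs over the integers with $|n|r_{j+1}\le jr_j$ if $j\equiv p\pmod2$, and $n=0$ otherwise. Each child $u$ has its own vector $\xi=\xi_u$, uniformly distributed in $[-r_{j+1},r_{j+1}]^4$, and all these vectors are independent.

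Along an infinite branch the positions converge, and the limit is within $2(j+1)r_j$ of the position at level $j$. Let $E_u$ be the compact set of limits of branches through $u$, and let $E$ be the union of all $E_u$. Each level has finitely many roots, and the roots tend to infinity. So $E$ is closed.

\smallskip
(I) Since $r_j/r_{j+1}=2^{2j+1}$ and branching occurs at every second level, a fixed node $u$ has $2^{l^2/2+O(l\log l)}=r_l^{-1/2+o(1)}$ descendants at level $l$. As $\log r_{l+1}/\log r_l\to1$, we get $\dimM(E_u)\le1/2$.

\smallskip
(II) Fix distinct nodes $u_1,\dots,u_k$ of the same level, none of them a root. Fix also a variety $W\subseteq(\C^2)^k$, defined over $\Q$, of dimension less than $7k/4$. Put $\xi:=(\xi_{u_1},\dots,\xi_{u_k})$, and condition on all the other random vectors. Then $\prod_iE_{u_i}=A+\xi$, where $A$ is a fixed set with $\dimM(A)\le k/2$. This product meets $W$ only if $\xi\in W-A$. But
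\[
\dimH(W-A)<7k/2+k/2=4k,
\]
so this has probability $0$. There are countably many choices of nodes and of $W$, and distinct points of $E$ come from distinct branches. Hence (II) holds almost surely.

\smallskip
(III) This holds for every choice of the vectors $\xi_u$. Let $V$ be admissible and $V'\subsetneq V$ a subvariety. Choose a polynomial map $F:\C^{2m}\to\C^{m/4}$ which vanishes on $V$ and is a submersion at some point of $V$. Choose a polynomial $Q$, not identically zero on $V$, such that $\{F=0,\ Q\neq0\}\subseteq V\setminus V'$. Let $V^\circ$ be the nonempty Zariski open set of $x\in V$ at which $Q\neq0$, $F$ is a submersion, and each $\Pi_I$ has rank at least $7|I|/4$ on $T_xV=\ker dF_x$.

Let $x\in V^\circ$. Apply Fact~\ref{fact:Rado} to the coordinate functions on $T_xV$. It selects one complex coordinate from each $x_i$ so that the resulting map $V\to\C^m$ is dominant. Hence $V^\circ$ contains points at which all $|x_i|$ are as large as we like.

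Next, let $N_I$ be the image under $dF_x$ of the coordinate space indexed by $I$. That coordinate space meets $T_xV$ in dimension at most $7m/4-7(m-|I|)/4=7|I|/4$. So $N_I$ has real dimension at least $|I|/2$. Let $\partial_{i,v}F$ be the derivative of $F$ at $x$ in the direction $v$ of the $i$-th factor. Let $A_i\subseteq\C^{m/4}\oplus\C^{m/4}=\R^m$ consist of the eight vectors $(\partial_{i,v}F,0)$ and $(0,\partial_{i,v}F)$. Then $\bigcup_{i\in I}A_i$ spans $N_I\oplus N_I$ over $\R$, so Fact~\ref{fact:Rado} selects a basis of $\R^m$. In other words, there are types $(v_i,p_i)$ such that both real matrices
\[
J_p:=(\partial_{i,v_i}F)_{i:\,p_i=p},\qquad p=0,1,
\]
are square and invertible at $x$.

Thus, for every $s$ and all sufficiently large $c$, the following holds.
\begin{itemize}
\item[$\Phi(s,c)$:] There are $x\in V$ and types $(v_i,p_i)$ such that $s\le|x_i|\le c$ for all $i$, and on the ball of radius $1/c$ around $x$ we have $Q\neq0$ and $\|dF\|,\|d^2F\|,\|J_0^{-1}\|,\|J_1^{-1}\|\le c$.
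\end{itemize}
This condition is semialgebraic, and it is preserved when $c$ increases. So it holds with $c$ bounded by a power of $s$, for large $s$. Hence $\Phi(1+\log j_0,c)$ holds with $c=j_0^{1/4}$, for all large $j_0$. Fix such a $j_0$, with $x$ and the types.

Choose roots of level $j_0$ and types $(v_i,p_i)$ whose positions $z=(z_1,\dots,z_m)$ satisfy $|z-x|\le r_{j_0}$. We descend from them by Newton's method, keeping
\[
|F(z)|\le3cr_j
\]
at level $j$. This holds at level $j_0$. All points used below lie within $O(j_0r_{j_0})$ of $x$, hence in the ball of radius $1/c$.

At level $j$, let $p\equiv j\pmod 2$. Solve $dF_z(t)=-F(z)$, with $t_i\in\R v_i$ if $p_i=p$ and $t_i=0$ otherwise. Then
\[
|t|\le3c^2r_j\le jr_j,\qquad |F(z+t)|\le c|t|^2\le cr_{j+1}.
\]
By the first inequality, our nodes have children whose positions $z'$ satisfy $|z'-(z+t)|\le2r_{j+1}$. So $|F(z')|\le3cr_{j+1}$, as required. In the limit we obtain a point of $E^m$ at which $F=0$ and $Q\neq0$. It lies in $V\setminus V'$.
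\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $E$ be as in Lemma~\ref{lem:E}. For $a\in\C$, consider the hyperplane in $(\C^2)^4$ on which the four first coordinates add up to $a$. It is admissible. Therefore:
\begin{itemize}
\item[$(\dagger)$] every element is the sum of the first coordinates of four points of $E$.
\end{itemize}
Hence $2\le\dimH(E^4)\le\dimH(E)+3/2$, the second inequality by Lemma~\ref{lem:E}(I). Using (I) again, $\dimH(E)=1/2$.

Let $\pair{M,E}$ be an $\aleph_1$-saturated elementary extension of $\pair{\Cbar,E}$. Irreducibility and dimension are definable in algebraic families, so (II), (III) and $(\dagger)$ hold in $M$. Below, \emph{subfield} means algebraically closed subfield of $M$ of finite transcendence degree. We write $A\pair e$ for the least subfield containing $A$ and the coordinates of $e$. Put
\[
\delta(A):=4\trdeg(A)-7\,|E\cap A^2| .
\]
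By (II), $\delta(A)\in\N$. Call $A$ \emph{strong} if $\delta(B)\ge\delta(A)$ for all subfields $B\supseteq A$. Every subfield lies in a strong one: take an extension with least $\delta$.

We claim that the $E$-preserving isomorphisms $f:A\to A'$ between strong subfields form a back-and-forth system. By $(\dagger)$, it suffices to extend $f$ to a strong subfield containing a given $e\in E\setminus A^2$. Let $B\supseteq A\pair e$ have least $\delta$. Then $B$ is strong, and
\[
\delta(A)\le\delta(B)\le\delta(A\pair e)\le\delta(A)+1 .
\]

\emph{Case 1: $\delta(B)=\delta(A)$.}
Let $e_1,\dots,e_m$ be the points of $E$ in $B^2\setminus A^2$. Since $A$ is strong, $B=A\pair{e_1,\dots,e_m}$, and the locus $V$ of $(e_1,\dots,e_m)$ over $A$ is admissible. By (III) and saturation, some $(e'_1,\dots,e'_m)\in E^m$ is generic in $f(V)$ over $A'$. Extend $f$ to a field isomorphism from $B$ onto $B':=A'\pair{e'_1,\dots,e'_m}$ sending each $e_i$ to $e'_i$. If $B'^2\setminus A'^2$ contained another point of $E$, we would have $\delta(B')<\delta(A')$. So the extension preserves $E$, and $\delta(B')=\delta(A')$. Hence $B'$ is strong.

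\emph{Case 2: $\delta(B)=\delta(A)+1$.}
Then we may take $B=A\pair e$. It has transcendence degree $2$ over $A$, and $e$ is its only new point of $E$. It suffices to find $e'\in E$ which falls under Case~2 over $A'$, for then $f$ extends to $A\pair e\to A'\pair{e'}$.

Suppose that there is none. Then every point of $E$ has its coordinates in an extension of $A'$ with $\delta$ equal to $\delta(A')$. If $C_1$ and $C_2$ are two such extensions, the subfield $C$ which they generate satisfies
\[
\delta(C)\le\delta(C_1)+\delta(C_2)-\delta(C_1\cap C_2)\le\delta(A').
\]
By $(\dagger)$, it follows that $B$ lies in a subfield $C$ with $\delta(C)=\delta(A')=\delta(A)<\delta(B)$. This is absurd, because $B$ is strong. The claim is proved.

So the type of a finite tuple is determined by the isomorphism type of a strong subfield containing it, with the tuple and the points of $E$ marked. There are only countably many such isomorphism types. Hence there are only countably many types over each finite set of parameters. If $\R$ were definable, the cuts of $\Q$ would give $2^{\aleph_0}$ types over the parameters of its definition. If $\N$ were definable, divisibility by the primes would do the same. Thus neither set is definable.
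\end{proof}

\end{document}
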